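\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\XX}{\mathbb X}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ww}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\fo}{{f^\circ}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Gaussian approximation of bifurcating autoregressive models]{A sharp threshold for the Gaussian approximation of nonlinear bifurcating autoregressive models}
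\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a nonlinear bifurcating autoregressive model is asymptotically equivalent, in the sense of Le Cam, to Gaussian white noise. Let $\beta$ be the H\"older smoothness of the unknown functions and $\rho$ the ergodicity rate of the tagged-branch chain. Around any given pair of autoregressive functions, equivalence holds if and only if $\beta>1/2$ and $2\rho^{4\beta+2}<1$. If $\beta>1/2$ and $2\rho^{4\beta+2}>1$, no Gaussian shift experiment of any kind approximates the model, although the chain is geometrically ergodic. We also identify the approximation that is valid on both sides of the threshold. For every $\beta>1/2$ the model is equivalent, locally and globally, to a white noise whose random intensity is set by the first half of the generations. As an application we find the exact detection boundary for testing asymmetry on an interval, at every ergodicity rate.
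\end{abstract}

\maketitle

\section{\textsc{Introduction}}

\subsection{Bifurcating autoregression and the ergodicity condition}

\subsubsection*{Nonlinear BAR process}
Let $\GG_j=\{0,1\}^j$ be the $j$-th generation of the binary tree and $\TT_n=\GG_0\cup\dots\cup\GG_n$. In a nonlinear bifurcating autoregressive (NBAR) process, a cell $u$ with trait $X_u\in\RR$ has two daughters with traits
\begin{equation}\label{eq:model}
X_{u0}=f_0(X_u)+\ep_{u0},\qquad X_{u1}=f_1(X_u)+\ep_{u1}.
\end{equation}
The vectors $\ep_u=(\ep_{u0},\ep_{u1})$ are independent with density $G$, and independent of $X_\emptyset\sim\mu$. The linear model is due to Cowan and Staudte \cite{CS}, and Guyon \cite{Guyon} used an asymmetric version of it to detect cellular aging. Bitseki Penda and Olivier \cite{BO} treated $f=(f_0,f_1)$ as a nonparametric unknown. They obtained the pointwise rate of estimation, a central limit theorem, and a test of $f_0=f_1$ at finitely many points. They left open the construction of a test on a whole interval.

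We observe $\XX^{n+1}=(X_u)_{u\in\TT_{n+1}}$. We call this experiment $\Ee_n$ and write $N=|\TT_n|=2^{n+1}-1$ for the number of mothers.

\subsubsection*{The role of the ergodicity rate}
A tree of size $N$ has only about $\log_2N$ generations in which to forget its beginning. For this reason the nonparametric results of \cite{BO,BHO,BR} assume that the trait along a random lineage is geometrically ergodic with a rate $\rho<1/2$. For empirical averages the critical rate is $1/\sqrt2$, as in the theory of Kesten and Stigum \cite{KS}; see Bitseki Penda and Delmas \cite{BD1}. The latter authors showed in \cite{BD2} that kernel density estimators tolerate still larger rates if the bandwidth is restricted.

These results concern particular statistics. They leave open the question behind them: when does a lineage tree carry the same information on $f$ as an ordinary regression sample of size $N$?

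\subsection{Comparison with Gaussian white noise}

\subsubsection*{Asymptotic equivalence}
An experiment $(P_f)$ is \emph{transformed into} $(P'_f)$ \emph{with error} $\ep$ if one Markov kernel maps every $P_f$ to within $\ep$ of $P'_f$ in total variation. The Le Cam distance $\Delta$ is the infimum of the $\ep$ for which this can be done in both directions. If $\Delta\to0$, the two sequences of experiments have asymptotically the same attainable risks in all decision problems with uniformly bounded loss.

Regression and density estimation are equivalent to white noise for smoothness $\beta>1/2$ \cite{BL,Nussbaum,BCLZ,GNu}, and not for $\beta=1/2$ \cite{BZ}. The closest work to ours is that of Grama and Neumann \cite{GN}. They proved local equivalence of time series autoregression and regression for $\beta>5/2$, with perturbations confined to a compact interval. Dalalyan and Rei\ss{} \cite{DR} treated ergodic diffusions. Delattre and Hoffmann \cite{DH} obtained a white noise with random intensity for a null recurrent diffusion. In the ergodic results the value of the geometric mixing rate plays no part. We know of no earlier equivalence theorem for tree-indexed data.

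\subsubsection*{Main results and outline}
On a tree the rate does matter. Theorem~\ref{thm:threshold} shows that local equivalence with white noise holds exactly when
\begin{equation}\label{eq:threshold}
\beta>1/2\qquad\text{and}\qquad 2\rho^{4\beta+2}<1 .
\end{equation}
It also shows that all Gaussian shifts fail when $\beta>1/2$ and $2\rho^{4\beta+2}>1$. Theorem~\ref{thm:mixed} gives an approximation that holds at every rate: all but about $\sqrt N$ of the observations can be replaced by a white noise with random intensity.

These theorems are stated in Section~\ref{sec:main} and applied to the asymmetry problem in Section~\ref{sec:test}. Section~\ref{sec:disc} discusses their scope. The proofs are in Section~\ref{sec:proofs}, apart from two standard lemmas proved in Section~\ref{sec:app}.

\section{\textsc{Asymptotic equivalence}}\label{sec:main}

\subsection{Model constraints}
The following assumption is in force throughout.

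\begin{assumption}\label{ass}
The laws $\mu$ and $G$ are known and have finite moments of all orders. The density $G$ is centred and positive. The function $\log G$ is of class $C^3$, and its derivatives of orders $1$, $2$ and $3$ grow at most polynomially.
\end{assumption}

This covers nondegenerate Gaussian noise with correlated sisters, and finite mixtures of such laws. The Fisher information $\Ii=\int\nabla G\,\nabla G^{T}/G$ is finite and positive definite.

Fix $\gamma\in[0,1)$ and $\ell>0$. Let $\Ff(\gamma,\ell)$ be the set of measurable pairs $f$ with $|f_\iota(x)|\le\gamma|x|+\ell$ for $\iota=0,1$. We study $f$ on a compact interval, which we normalise to $\Dd=[0,1]$. The sup norm and the $L^2$ norm on $\Dd$ are denoted by $|\cdot|_\Dd$ and $|\cdot|_2$.

Let $\Hh^\beta(L)$ be the set of pairs whose components lie in the H\"older ball of order $\beta$ and radius $L$ on $\Dd$, the norm being the sup norm plus the seminorm of order $\beta$. The global classes are
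$$
\Theta=\Ff(\gamma,\ell)\cap\Hh^\beta(L),\qquad \Theta_*=\{f\in\Theta: f=f^*\text{ outside }\Dd\},
$$
where $f^*\in\Ff(\gamma,\ell)$ is given. For a centre $\fo\in\Ff(\gamma,\ell)$ and a radius $\delta=N^{-a}$, the local class is
$$
\Sigma_n(\fo)=\{f:\ f=\fo\text{ outside }\Dd,\ \ f-\fo\in\Hh^\beta(L),\ \ |f-\fo|_\Dd\le\delta\}.
$$

\subsection{Tagged-branch chain}
The trait along a uniformly chosen lineage is a Markov chain. Its transition $\Qq_f$ has density
$$
q_f(x,y)=\tfrac12G_0(y-f_0(x))+\tfrac12G_1(y-f_1(x)),
$$
where $G_0,G_1$ are the marginals of $G$. Let $q^{(l)}_f$ be the $l$-step density and $\nu_f$ the invariant density. Fix an integer $p\ge1$ with $\gamma^p<1/2$ and put $V(x)=(1+|x|)^p$. The \emph{ergodicity rate on $\Dd$} is
\begin{equation}\label{eq:rho}
\rho(f)=\limsup_{l\to\infty}\Big(\sup_{x\in\RR,\,y\in\Dd}\frac{|q_f^{(l)}(x,y)-\nu_f(y)|}{V(x)}\Big)^{1/l}.
\end{equation}
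By Lemma~\ref{lem:erg} below, $\rho(f)<1$ and $c_0=\frac18\inf_{f\in\Ff(\gamma,\ell)}\inf_\Dd\nu_f$ is positive.

In the model of Cowan and Staudte, $f_0(x)=f_1(x)=\alpha+bx$ and the noise is Gaussian with equal variances. Then $q^{(l)}_f(x,\cdot)$ is Gaussian. Its mean differs from the stationary mean $\bar x$ by $b^l(x-\bar x)$, and its variance differs from the stationary one by $O(b^{2l})$. Hence $\rho(f)=|b|$, and every rate occurs.

\subsection{Gaussian experiments}
For a bounded function $\lambda\ge0$, the \emph{white noise with intensity} $\lambda$ is the experiment $\Ww(\lambda)$ in which one observes
$$
dY(x)=\lambda(x)^{1/2}\,\Ii^{1/2}f(x)\,dx+dB(x),\qquad x\in\Dd,
$$
with $B$ a standard planar Brownian motion. It corresponds to regression with $\lambda(x)dx$ design points in $dx$, so the natural candidate for approximating $\Ee_n$ near $\fo$ is $\Ww(N\nu_\fo)$. More generally, a \emph{Gaussian shift} is an experiment in which one observes $\Psi(f)$ plus standard Gaussian noise, where $\Psi$ is an arbitrary map into a Hilbert space.

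Put $K=\lfloor n/2\rfloor$ and
\begin{equation}\label{eq:Lambda}
\lambda_{j,f}(y)=2^{j-K}\sum_{u\in\GG_K}q_f^{(j-K)}(X_u,y),\qquad \Lambda_f=\sum_{j=K+1}^n\lambda_{j,f}.
\end{equation}
Thus $\Lambda_f$ is the expected density of the later mothers, given generation $K$.

In the \emph{local mixed experiment} $\Mm_n(\fo)$, the variables $\XX^K$ are drawn under the known parameter $\fo$. One observes $\Lambda_\fo$ and, given it, $\Ww(\Lambda_\fo)$.

The \emph{global mixed experiment} $\Gg_n$ has no centre, so it estimates one. One observes $\XX^K$, drawn under $f$, and an independent $Y^1\sim\Ww(c_0N)$. Given these, one observes $Y^2\sim\Ww\big((\Lambda_{\hat f}-c_0N)_+\big)$. Here $\hat f=\hat f(Y^1)$ is any estimator with finitely many values in $\Theta_*$ such that $\sup_{\Theta_*}\PP_f(|\hat f-f|_\Dd>\delta)\to0$. Lemma~\ref{lem:pilot} provides one when $a<\beta/(2\beta+1)$.

\subsection{Main results}

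\begin{thm}[Mixed Gaussian approximation]\label{thm:mixed}
Let $\beta>1/2$.
\begin{itemize}
\item[(i)] If $1/4<a<1/2$, then $\Delta(\Ee_n,\Mm_n(\fo))\to0$ on $\Sigma_n(\fo)$, uniformly in $\fo\in\Ff(\gamma,\ell)$.
\item[(ii)] If $1/4<a<\beta/(2\beta+1)$, then $\Delta(\Ee_n,\Gg_n)\to0$ on $\Theta_*$.
\end{itemize}
\end{thm}

\begin{thm}[Sharp threshold]\label{thm:threshold}
Let $\beta>0$, $a=\beta/(2\beta+1)$, $\fo\in\Ff(\gamma,\ell)$ and $\rho=\rho(\fo)$. Take $\Sigma_n(\fo)$ as parameter set.
\begin{itemize}
\item[(i)] If \eqref{eq:threshold} holds, then $\Delta(\Ee_n,\Ww(N\nu_\fo))\to0$.
\item[(ii)] If \eqref{eq:threshold} fails, then $\liminf_n\Delta(\Ee_n,\Ww(N\nu_\fo))>0$.
\item[(iii)] If $\beta>1/2$ and $2\rho^{4\beta+2}>1$, then $\liminf_n\Delta(\Ee_n,\Ee_n')>0$ for every sequence of Gaussian shifts $\Ee'_n$.
\end{itemize}
\end{thm}

Below the threshold the tree also disappears from the global approximation.

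\begin{cor}\label{cor:global}
Let $\beta$ and $\rho$ satisfy \eqref{eq:threshold}, and choose $a\in(1/4,\beta/(2\beta+1))$ with $\rho<2^{a-1/2}$. Let $R>0$, and let $\Theta'$ be the set of $f\in\Theta_*$ such that $|q^{(l)}_f(x,y)-\nu_f(y)|\le R\rho^lV(x)$ for all $l\ge1$, $x\in\RR$, $y\in\Dd$. On $\Theta'$, the experiment $\Ee_n$ is asymptotically equivalent to observing $Y^1\sim\Ww(c_0N)$ and then $Y^2\sim\Ww(N\nu_{\hat f}-c_0N)$.
\end{cor}

We add three remarks.

\smallskip
\noindent{\bf 1)} The threshold has a simple interpretation. Chance events in the first generations shift the density of the design by a relative amount of order $\rho^n$. About $m=N^{1/(2\beta+1)}$ coefficients of $f$ can lie at the limit of detectability. The shift changes the total information on them by about $m\rho^n$, while the noise makes it fluctuate by $\sqrt m$. The shift is invisible when $\rho^n\sqrt m\to0$, which is the second condition in \eqref{eq:threshold}.

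\smallskip
\noindent{\bf 2)} The critical rate $2^{-1/(4\beta+2)}$ always exceeds $2^{-1/4}\approx0.84$. It is about $0.89$ for $\beta=1$ and $0.93$ for $\beta=2$. So neither $1/2$ nor $1/\sqrt2$ is critical for the experiment. On the other hand, no fixed smoothness guarantees a Gaussian approximation, even around the linear Gaussian model.

\smallskip
\noindent{\bf 3)} The negative statements pass to every larger parameter set. The proof of (i) works for every $a\in(1/4,1/2)$ with $\rho<2^{a-1/2}$, so it covers neighbourhoods that an estimator can reach.

\section{\textsc{Asymmetry test}}\label{sec:test}

\subsection{Preliminaries: transfer of procedures}
The obstruction in Theorem~\ref{thm:threshold}(iii) vanishes if one gives up an arbitrarily small fraction of the sample. In the direction needed to build procedures, $f$ may then be unknown outside $\Dd$.

\begin{prop}\label{prop:transfer}
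Let $\beta>1/2$ and $\ep\in(0,1)$.
\begin{itemize}
\item[(i)] There is a randomised statistic $(\hat\nu,Y)$ of $\XX^{n+1}$ with the following properties, uniformly in $f\in\Theta$. First, $|\hat\nu-\nu_f|_\Dd\to0$ in probability. Second, up to an error $o(1)$ in total variation on the joint law, $Y$ follows $\Ww((1-\ep)N\hat\nu)$ given $\hat\nu$.
\item[(ii)] On $\Sigma_n(\fo)$ with $1/4<a<1/2$, the experiment $\Ww((1+\ep)N\nu_\fo)$ can be transformed into $\Ee_n$ with error $o(1)$.
\end{itemize}
\end{prop}

\subsection{The detection boundary}
Let $1/2<\beta\le1$ and $L_0>0$, and let $\Dd_0\subset(0,1)$ be a compact interval of positive length. Put
$$
\sigma^2=(1,-1)\,\Ii^{-1}(1,-1)^T,\qquad d_n=L_0^{\frac1{2\beta+1}}\Big(\frac{(\beta+1)\,\sigma^2\log N}{2\beta^2N}\Big)^{\frac\beta{2\beta+1}}.
$$
For Gaussian noise, $\sigma^2$ is the variance of $\ep_{u0}-\ep_{u1}$.

The null hypothesis $H_0$ consists of the $f\in\Theta$ with $f_0=f_1$ on $\Dd$. The alternative $H_1(c)$ consists of the $f\in\Theta$ such that $f_0-f_1$ has $\beta$-H\"older constant at most $L_0$ on $\Dd$ and
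$$
\sup_{x\in\Dd_0}\nu_f(x)^{\frac\beta{2\beta+1}}\,|f_0(x)-f_1(x)|\ge c\,d_n .
$$

\begin{thm}[Uniform test for asymmetry]\label{thm:test}
Assume $L>L_0|v_*|$, where $v_*=\sigma^{-2}\Ii^{-1}(1,-1)^T$. For every $\gamma<1$,
$$
\inf_\phi\Big\{\sup_{H_0}\EE_f[\phi]+\sup_{H_1(c)}\EE_f[1-\phi]\Big\}\longrightarrow
\begin{cases}0&\text{if }c>1,\\ 1&\text{if }0<c<1,\end{cases}
$$
where the infimum is over all randomised tests based on $\XX^{n+1}$.
\end{thm}

The form of the constant and the white noise part of the proof come from Lepski and Tsybakov \cite{LT} and D\"umbgen and Spokoiny \cite{DS}.

\section{\textsc{Discussion}}\label{sec:disc}

\subsubsection*{Assumptions}
Compared with \cite{BO}, we allow every $\gamma<1$ and every ergodicity rate, but we ask more of the noise. It is known, smooth and has all moments. Two-sided equivalence also requires $f$ to be fixed outside $\Dd$, as in \cite{GN}. Our transformations are randomised and are not designed for numerical use.

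\subsubsection*{The critical case}
When $2\rho^{4\beta+2}=1$, Theorem~\ref{thm:threshold} excludes $\Ww(N\nu_\fo)$. We do not know whether it is possible to exclude all Gaussian shifts there.

\subsubsection*{Missing data}
On a Galton--Watson tree with mean offspring $\bar m>1$, we expect the second condition in \eqref{eq:threshold} to become $\bar m\rho^{4\beta+2}<1$. We have not proved this.

\section{\textsc{Proofs}}\label{sec:proofs}

The constants $c,C>0$ and those implied by $\lesssim$ may change from line to line. Except in Section~\ref{sec:pfthreshold}, where the centre is fixed, all estimates are uniform over $\Ff(\gamma,\ell+1)$. This class contains every $\Sigma_n(\fo)$. We drop the index $f$ when no confusion can arise, and write
$$
\|\varphi\|_V=\sup|\varphi|/V,\qquad M_j(\varphi)=2^{-j}\sum_{u\in\GG_j}\varphi(X_u),\qquad\beta'=\min(\beta,1).
$$
The Hellinger distance $H$ dominates total variation. Its square is subadditive over independent observations, and over successive transitions when it is bounded uniformly in the past.

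\subsection{Preliminary}
We use two elementary operations on white noise.

\emph{Splitting.} By sufficiency, $\Ww(\lambda+\lambda')$ is exactly equivalent to the independent pair $(\Ww(\lambda),\Ww(\lambda'))$.

\emph{Rescaling about $\fo$.} If $|f-\fo|_\Dd\le\delta$, adding the drift $(\sqrt{\lambda'}-\sqrt\lambda)\Ii^{1/2}\fo$ transforms $\Ww(\lambda)$ into $\Ww(\lambda')$ with error at most
\begin{equation}\label{eq:rescale}
C\delta\,|\sqrt\lambda-\sqrt{\lambda'}|_2 .
\end{equation}

\begin{lem}[Ergodicity]\label{lem:erg}
There is $\rho_0<1$ such that the following hold.
\begin{itemize}
\item[(a)] $\|\Qq^l\varphi-\nu(\varphi)\|_V\lesssim\rho_0^l\|\varphi\|_V$, and $\sup_j\EE[M_j(V^2)]\lesssim1$.
\item[(b)] The functions $q^{(l)}(x,\cdot)$ and $\nu$ are uniformly bounded and uniformly Lipschitz. Moreover $\nu\ge c$ on $\Dd$ and $|q^{(l)}(x,y)-\nu(y)|\lesssim\rho_0^lV(x)$.
\item[(c)] If $f=f'$ outside $\Dd$, then $|q_f^{(l)}-q_{f'}^{(l)}|+|\nu_f-\nu_{f'}|\lesssim|f-f'|_\Dd$, uniformly in $l,x,y$.
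\end{itemize}
\end{lem}

The sequence $i\mapsto M_i(\Qq^{j-i}\varphi)$ is a martingale, and sister pairs are independent given the previous generation. Therefore, for $k\le j$,
\begin{equation}\label{eq:mart}
\EE\big[(M_j(\varphi)-M_k(\Qq^{j-k}\varphi))^2\big]\le\sum_{i=k+1}^j2^{1-i}\,\EE\big[M_i\big((\Qq^{j-i}\varphi-\nu(\varphi))^2\big)\big].
\end{equation}
Taking $k=0$ shows that, for $s\in(1/\sqrt2,1)$,
\begin{equation}\label{eq:slow}
\|\Qq^l\psi\|_V\lesssim s^l\ \text{ for all }l\quad\Longrightarrow\quad\EE\big[M_j(\Qq^l\psi)^2\big]^{1/2}\lesssim s^{j+l}\ \text{ for all }j,l .
\end{equation}

For $1/4<a<1/2$, divide $\Dd$ into $r=\lceil N^{a+1/4}\rceil$ equal intervals, called \emph{bins}. With this choice,
\begin{equation}\label{eq:small}
\sqrt N/r+\delta\sqrt r+\delta N^{1/4}+\delta^2\sqrt N+N\delta^2/r\lesssim N^{-c}.
\end{equation}
The histogram of generation $j$ is defined by $b_j(y)=r\,\#\{u\in\GG_j:X_u\in J\}$ for $y$ in the bin $J$. The event $\Omega_n=\{M_K(V)\le n\}$ has probability $1-O(1/n)$.

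\begin{lem}[The design]\label{lem:design}\leavevmode
\begin{itemize}
\item[(a)] On $\Omega_n$, for every $f'$, we have $2^{-j}\lambda_{j,f'}=\nu_{f'}+o(1)$ for $j\ge K+\sqrt n$, and $\Lambda_{f'}/N=\nu_{f'}+o(1)$, uniformly on $\Dd$.
\item[(b)] For $K<j\le n$, $\ \EE_f|b_j-\lambda_{j,f}|_2^2\lesssim2^jr+4^jN^{-1/2}$.
\item[(c)] There is $C_1$ with $\PP_f(\max_{1\le j\le n}|b_j|_\Dd>C_1N)\lesssim1/N$. For fixed $k\ge0$, $\ |2^{k-n}b_{n-k}-\nu_f|_\Dd\to0$ in probability.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:erg}(b) the error is $O(n\rho_0^{\sqrt n})$. The generations $j<K+\sqrt n$ contribute $o(N)$ to $\Lambda_{f'}$.

(b) Let $\varphi=r\mathbf 1_J$ and $y\in J$, so that $b_j(y)=2^jM_j(\varphi)$. For $l\ge1$ we have $\Qq^l\varphi=q^{(l)}(\cdot,y)+O(1/r)$ and $\|\Qq^l\varphi-\nu(\varphi)\|_V\lesssim1$. Also $\EE[M_j(\varphi^2)]\lesssim r$. By \eqref{eq:mart} with $k=K$,
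$$
\EE[(b_j(y)-\lambda_j(y))^2]\lesssim4^j(r2^{-j}+2^{-K}+r^{-2}).
$$

(c) Given $\XX^{j-1}$, the count $b_j(y)/r$ is a sum of independent variables in $\{0,1,2\}$ with total mean $O(N/r)$. Since $N/r\gtrsim N^{1/4}$, Bernstein's inequality and a union bound give
$$
b_j(y)=2^jM_{j-1}(q(\cdot,y))+o(N)
$$
for all $j\le n$ and $y\in\Dd$, outside an event of probability $O(1/N)$. This proves the first claim. By \eqref{eq:slow}, $M_{j-1}(q(\cdot,y))\to\nu(y)$ in $L^2$ for each $y$. Both sides are uniformly Lipschitz in $y$, so the convergence in probability is uniform on $\Dd$.
\end{proof}

\begin{lem}[Pilot estimator]\label{lem:pilot}
Let $1/4<a<\beta/(2\beta+1)$ and fix $k\ge0$. From the generations $n-k$ and $n-k+1$, or from $\Ww(c_0N)$, one can compute an estimator $\tilde f$, with finitely many values in $\Theta_*$, such that $\sup_{f\in\Theta}\PP_f(|\tilde f-f|_\Dd>\delta)\to0$.
\end{lem}

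\subsection{Gaussian approximation of one generation}
A trait is both a response and a design point for the next generation. We separate these roles. The bin of the trait will serve as the response, and its position inside the bin as a fresh design variable.

For $y\in\RR$, let the \emph{label} $[y]$ be the bin of $y$ if $y\in\Dd$, and $y$ itself otherwise. In the \emph{rounded process}, every trait born in $\Dd$ in a generation $j>K$ is replaced by an independent uniform point of its bin, before the cell divides.

Rounding replaces a density $g=G(\cdot-z)$ by $\Pi g$, where $\Pi$ averages over points of $\RR^2$ with the same labels. Since $\sqrt{\Pi g}\ge\Pi\sqrt g$, Poincar\'e's inequality gives, for all $z\in\RR^2$,
\begin{equation}\label{eq:round}
H^2(g,\Pi g)\le2\int(\sqrt g-\Pi\sqrt g)^2\lesssim r^{-2}\int|\nabla\sqrt G|^2\lesssim r^{-2}.
\end{equation}
So rounding changes the law of $\XX^{n+1}$ by $O(\sqrt N/r)=O(N^{-c})$ in total variation.

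A \emph{sample of size $t$ from the bin $J$} consists of $t$ independent copies of $(X,[f(X)+\ep])$, with $X$ uniform on $J$ and $\ep\sim G$ independent of $X$. Let $b$ be a function that is constant on bins, with $b/r$ a nonnegative integer. We denote by $\Ss(b)$ the experiment made of independent samples of size $b/r$ from each bin.

In the rounded process, fix $j>K$. Call the earlier generations together with the labels of generation $j$ the \emph{history}. Given the history, the traits in $\Dd$ of generation $j$ and the labels of their daughters form exactly the experiment $\Ss(b_j)$.

\begin{prop}\label{prop:one}
Let $\beta>1/2$ and $b\le C_1N$. Restrict $f$ by $f-\fo\in\Hh^\beta(2L)$ and $|f-\fo|_\Dd\le\delta$. Then $\Ss(b)$ and $\Ww(b)$ can be transformed into each other with error $O(N^{-c})$. The kernels depend on $\fo$ only through its restriction to $\Dd$.
\end{prop}

The proof couples likelihood ratios on small blocks, as in \cite{Nussbaum,GNu}. The coupling follows the dyadic scheme of \cite{KMT}, used for random designs in \cite{BCLZ}.

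We rely on a theorem of Zaitsev \cite{Zaitsev}, in the form given in \cite[(1.1)]{BM}. Let $S$ be a sum of independent centred vectors in $\RR^2$, each bounded by $\tau$. For every $x>0$, one can couple $S$ with a centred Gaussian vector $Z$ of the same covariance so that $\PP(|S-Z|>x)\le Ce^{-x/(C\tau)}$. If there are at most $N$ summands, then $\EE|S-Z|^4\lesssim N^2\tau^4$. Taking for $x$ a large multiple of $\tau\log N$, we get
\begin{equation}\label{eq:zaitsev}
\EE|S-Z|^2\lesssim\tau^2\log^2N .
\end{equation}
We may apply this conditionally, because optimal quadratic couplings can be selected measurably \cite[Corollary 5.22]{Villani}.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Fix a bin $J$ with sample size $1\le t\le C_1N/r$, and fix $\eta>0$. Labels can be computed from exact responses. Conversely, by \eqref{eq:round}, exact responses can be simulated from labels with squared Hellinger error $O(t/r^2)$. We may therefore work with the pairs $(X_i,f(X_i)+\ep_i)$, $i\le t$.

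\smallskip
\noindent\emph{Step 1. Coupling of the scores.}
Work under $\fo$. The vectors $s_i=-\Ii^{-1/2}\nabla\log G(\ep_i)$ are centred, have identity covariance and all moments, and are independent of the $X_i$.

For a dyadic subinterval $U$ of $J$ of level $l\ge0$, put $p_U=2^{-l}$. Let $\chi_U$ equal $1$ on the left half of $U$, $-1$ on the right half, and $0$ elsewhere. Set $S_*=\sum_is_i$ and $S_U=\sum_i\chi_U(X_i)s_i$. We construct independent standard Gaussian vectors $Z_*$ and $(Z_U)$ such that the errors
$$
e_*=S_*-\sqrt t\,Z_*,\qquad e_U=S_U-\sqrt{tp_U}\,Z_U
$$
are uncorrelated and have second moments $O(N^\eta)$.

To obtain $Z_*$, truncate the $s_i$ at $N^{\eta/3}$, recentre them and apply \eqref{eq:zaitsev}. The truncation changes the sum in $L^2$, and its covariance, by less than any power of $1/N$. This construction does not involve the $X_i$.

Suppose the levels below $l$ have been treated. Condition on all the $s_i$, on the intervals of level $l$ that contain the $X_i$, and on the Gaussian vectors already built. The signs $\chi_U(X_i)$ with $X_i\in U$ and $U$ of level $l$ are then independent and symmetric. So the $S_U$ of level $l$ are conditionally independent and centred, with covariances $\Gamma_U=\sum_{X_i\in U}s_is_i^T$.

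Apply \eqref{eq:zaitsev} to each of them, using independent auxiliary randomness. This gives conditionally independent standard Gaussian vectors $Z_U$ with
$$
\EE|S_U-\Gamma_U^{1/2}Z_U|^2\lesssim\EE\big[\max_i|s_i|^2\big]\log^2N\lesssim N^\eta .
$$
In the Hilbert--Schmidt norm,
$$
\EE\|\Gamma_U^{1/2}-\sqrt{tp_U}\,\Id\|^2\le\frac{\EE\|\Gamma_U-tp_U\Id\|^2}{tp_U}\le\EE|s_1|^4 .
$$
Thus $\EE|e_U|^2\lesssim N^\eta$. The new vectors $Z_U$ are independent of the earlier ones. The new errors are conditionally centred and conditionally independent, and the earlier errors are fixed by the conditioning. This completes the induction.

\smallskip
\noindent\emph{Step 2. Log-likelihoods.}
Let $B$ be the Brownian motion on $J$ whose normalised Haar coefficients are $Z_*$ and $(Z_U)$. It determines an observation of $\Ww(tr)$ on $J$ under $\fo$. Expand
$$
h=\Ii^{1/2}(f-\fo)=h_*+\sum_Uh_U\chi_U,\qquad|h_*|\lesssim\delta,\quad|h_U|\lesssim(p_U/r)^{\beta'} .
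$$
The log-likelihood ratio of $f$ to $\fo$ in the white noise is
$$
\xi'=\sqrt t\,h_*\cdot Z_*+\sum_U\sqrt{tp_U}\,h_U\cdot Z_U-\frac{tr}2\int_J|h|^2 .
$$
By Taylor's formula and the identity $\EE[\nabla^2\log G(\ep)]=-\Ii$, that of the sample is
$$
\xi=h_*\cdot S_*+\sum_Uh_U\cdot S_U-\frac{tr}2\int_J|h|^2+\xi_0,\qquad\EE[\xi_0^2]\lesssim t\delta^4+t^2\delta^6 .
$$
Here $t\delta^2\lesssim N^{-c}$ by \eqref{eq:small}. The errors are uncorrelated and $\sum_Up_U^{2\beta'}=\sum_l2^{l(1-2\beta')}$ is finite. Hence
\begin{equation}\label{eq:loglik}
\EE[(\xi-\xi')^2]\lesssim N^\eta(\delta^2+r^{-2\beta'})+t\delta^4 .
\end{equation}

\smallskip
\noindent\emph{Step 3. The kernels.}
Take the conditional law of each observation given the other under this coupling $\PP$. These kernels do not depend on $f$. The two measures $e^\xi\PP$ and $e^{\xi'}\PP$ describe the output of a kernel and its target. So in both directions the squared Hellinger error is at most
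$$
\EE[(e^{\xi/2}-e^{\xi'/2})^2]\le\EE[(\xi-\xi')^2]+\PP_f(\xi>1)+\PP_f(\xi'>1).
$$
Under $f$, the variable $\xi$ is a sum of $t$ independent terms with mean $O(\delta^2)$ and all $L^k$ norms $O(\delta)$. The variable $\xi'$ is Gaussian with mean and variance $O(t\delta^2)$. By the Marcinkiewicz--Zygmund inequality the two probabilities are $O((t\delta^2)^{k/2})$ for every $k\ge2$, hence $O(N^{-2})$.

Summing over the bins, the total squared Hellinger error is
$$
O\big(N^\eta(r\delta^2+r^{1-2\beta'})+N\delta^4+N/r^2+N^{-1}\big).
$$
This is $O(N^{-c})$ if $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}

\noindent\emph{Step 1. Replacing the late generations.}
Let $n'\in\{n-1,n\}$, with $K$, $r$ and $\delta$ defined from $n$ in both cases. Take the parameter set $\Sigma_n(\fo)$, with $2L$ in place of $L$. We claim that
\begin{equation}\label{eq:claim}
\XX^{n'+1}\qquad\text{and}\qquad\Big(\XX^K,\ \Ww\Big(\sum_{K<j\le n'}\lambda_{j,\fo}\Big)\Big)
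\end{equation}
can be transformed into each other with error $o(1)$, by kernels that leave $\XX^K$ unchanged.

Pass to the rounded process, and let generation $K$ reproduce according to $\fo$. By \eqref{eq:round} and \eqref{eq:small}, the law changes by $O(\sqrt N/r+2^{K/2}\delta)=O(N^{-c})$.

Given $\XX^K$, the modified process consists of the successive experiments $\Ss(b_j)$, $K<j\le n'$, and of draws that do not involve the unknown parameter. The latter are the offspring of generation $K$, the offspring of mothers outside $\Dd$, and the positions of the last generation inside their bins.

Given the history, Proposition~\ref{prop:one} and \eqref{eq:rescale} transform $\Ss(b_j)$ and $\Ww(\lambda_{j,\fo})$ into each other with error at most
$$
\epsilon_j=\min\Big\{1,\ CN^{-c}+C\delta\,|\sqrt{b_j}-\sqrt{\lambda_{j,\fo}}|_2+\mathbf 1_{\{|b_j|_\Dd>C_1N\}}\Big\}.
$$

To go from the white noise to the tree, split it into independent pieces $\Ww(\lambda_{j,\fo})$ and generate the generations in turn. Couple the result with the modified process. As long as the two agree, they separate at step $j$ with conditional probability at most $\epsilon_j$.

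To go from the tree to the white noise, transform each $\Ss(b_j)$ in turn. With conditional failure probability at most $\epsilon_j$, the $j$-th output can be coupled with a variable whose law given the whole past is $\Ww(\lambda_{j,\fo})$. These variables are independent given $\XX^K$, and we merge them by sufficiency.

In both directions the error is at most $\PP(\Omega_n^c)+\sum_j\EE[\epsilon_j\mathbf 1_{\Omega_n}]$. At a cost $O(nN^{-c})$ we may compute this bound under the original law $\PP_f$.

If $j<K+\sqrt n$, then $|\sqrt{b_j}-\sqrt{\lambda_{j,\fo}}|_2^2\le2^{j+1}$, and $\delta2^{j/2}\lesssim N^{-c}$. If $j\ge K+\sqrt n$, then $\lambda_{j,\fo}\gtrsim2^j$ on $\Omega_n$. Lemmas~\ref{lem:erg}(c) and~\ref{lem:design}(b) then give
\begin{align*}
\delta\,\EE\big[|\sqrt{b_j}-\sqrt{\lambda_{j,\fo}}|_2\mathbf 1_{\Omega_n}\big]&\lesssim\delta2^{-j/2}\big(\EE|b_j-\lambda_{j,f}|_2+2^j\delta\big)\\
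&\lesssim\delta\sqrt r+\delta N^{1/4}+\delta^2\sqrt N\lesssim N^{-c}.
\end{align*}
Together with Lemma~\ref{lem:design}(c), this proves the claim.

\smallskip
\noindent\emph{Step 2. The local statement.}
Take $n'=n$. The laws of $\XX^K$ under $f$ and $\fo$ differ by $O(2^{K/2}\delta)=o(1)$. Once $\XX^K$ is drawn under $\fo$, the function $\Lambda_\fo$ and the white noise form a sufficient statistic. This proves (i).

\smallskip
\noindent\emph{Step 3. The global statement.}
Following \cite{Nussbaum}, we let each of two parts of the data localise the other. Work with the rounded process. Let $\Xi$ consist of $\XX^{n-1}$ and the labels of generation $n$. It is equivalent to the rounded $\XX^n$, and $(\Xi,\Ss(b_n))$ is equivalent to the rounded $\XX^{n+1}$. Writing $\approx$ for asymptotic equivalence on $\Theta_*$, we claim that
\begin{align*}
\Ee_n&\approx\big(\Xi,\ \Ww(b_n)\big)\\
&\approx\big(\Xi,\ Y^1,\ \Ww(b_n-c_0N)\big)\\
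&\approx\big(\Xi,\ Y^1,\ \Ww(\lambda_{n,\hat f}-c_0N)\big)\\
&\approx\Big(\XX^K,\ \Ww\Big(\sum_{K<j<n}\lambda_{j,\hat f}\Big),\ Y^1,\ \Ww(\lambda_{n,\hat f}-c_0N)\Big)\approx\Gg_n .
\end{align*}
By Lemma~\ref{lem:design}, both $b_n$ and $\lambda_{n,\hat f}$ exceed $2c_0N$ with probability tending to one. On the complementary event we take positive parts.

The first line is Proposition~\ref{prop:one}, applied given $\Xi$, with the centre computed from $\Xi$ by Lemma~\ref{lem:pilot}. The second line is splitting; here $Y^1\sim\Ww(c_0N)$ is independent of $\Xi$. The third line is rescaling about $\hat f$. When $|\hat f-f|_\Dd\le\delta$, its error is at most
$$
C\delta N^{-1/2}\big(|b_n-\lambda_{n,f}|_2+N\delta\big)=o_\PP(1).
$$

For the fourth line, condition on $Y^1$ and apply \eqref{eq:claim} with $n'=n-1$ and centre $\hat f$. The last component depends on $\Xi$ only through $\XX^K$, which the kernels preserve, so it does not increase the error. Merging the two white noises that involve $\hat f$ gives $\Gg_n$. \qed

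\subsection{Proofs of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:global}}\label{sec:pfthreshold}
Unless indexed otherwise, $\Qq$, $q$, $\nu$ and $\Lambda$ refer to $\fo$. For $\beta>1/2$, Theorem~\ref{thm:mixed} allows us to replace $\Ee_n$ by $\Mm_n=\Mm_n(\fo)$.

\smallskip
\noindent\emph{Step 1. Below the threshold.}
Under \eqref{eq:threshold} we can choose $s$ with $\max(\rho,3/4)<s<2^{a-1/2}$. Apply \eqref{eq:slow} to $\psi=q(\cdot,y)-\nu(y)$. Uniformly in $y\in\Dd$,
\begin{equation}\label{eq:below}
\EE\big[(\Lambda(y)-N\nu(y))^2\big]^{1/2}\lesssim2^K+\sum_{j\le n}(2s)^j\lesssim Ns^n .
\end{equation}
So rescaling between $\Lambda$ and $N\nu$ has mean error $O(\delta\sqrt Ns^n)=o(1)$. Since $\Lambda$ can be simulated without knowing $f$, this proves (i).

In the corollary, \eqref{eq:below} holds for $\Lambda_f-N\nu_f$ under $\PP_f$, uniformly on $\Theta'$. By Lemma~\ref{lem:erg}(c),
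$$
|\Lambda_{\hat f}-N\nu_{\hat f}|_2=O_\PP(Ns^n+N\delta).
$$
Rescaling about $\hat f$ therefore replaces $\Lambda_{\hat f}$ by $N\nu_{\hat f}$ in $\Gg_n$, with error $o(1)$. After this, $\XX^K$ is independent of $(Y^1,Y^2)$, and it can be simulated under $\hat f$ with error $O(2^{K/2}\delta)+o(1)$. The corollary follows.

\smallskip
In Steps 2 to 5 we assume $\beta>1/2$ and $2\rho^{4\beta+2}\ge1$. In particular $\rho>2^{-1/4}>4/5$.

\smallskip
\noindent\emph{Step 2. Fluctuations of the intensity.}
Consider $\Qq$ on the space of measurable functions with $\|\varphi\|_V<\infty$. For $\varphi$ in the unit ball, the functions $z\mapsto\int\varphi(y)G_\iota(y-z)dy$ are uniformly bounded and uniformly Lipschitz on compact sets. By the Arzel\`a--Ascoli theorem, $\mathbf 1_{[-R,R]}\Qq$ is a compact operator. The remainder $\mathbf 1_{[-R,R]^c}\Qq$ has norm less than $1/2$ for large $R$, because $\limsup_{|x|\to\infty}\Qq V(x)/V(x)\le\gamma^p$. So the spectrum of $\Qq$ in $\{|z|>1/2\}$ consists of finitely many eigenvalues of finite multiplicity. By Lemma~\ref{lem:erg}(a), the eigenvalue $1$ is simple and the others have modulus less than $1$.

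Choose $s\in(3/4,4/5)$ that is not the modulus of an eigenvalue. Let $E$ be the real spectral subspace of the eigenvalues with $s<|z|<1$. Let $\varphi$ be a column vector of functions forming a basis of $E$, and write $\Qq\varphi=A\varphi$. The spectral decomposition of $q(\cdot,y)$ gives
\begin{equation}\label{eq:spec}
q^{(l+1)}(\cdot,y)=\nu(y)+e(y)\cdot A^l\varphi+\Qq^l\psi_y,\qquad\sup_y\|\Qq^l\psi_y\|_V\lesssim s^l,
\end{equation}
with a continuous vector-valued function $e$. Since $\rho>s$, the space $F$ spanned by the $e(y)$, $y\in\Dd$, is not zero.

The martingale $W_j=A^{-j}M_j(\varphi)$ has increments with second moments $O((2s^2)^{-j})$. It therefore converges in $L^2$ to some $W$. We check that
\begin{equation}\label{eq:nondeg}
\mathrm{Var}(u\cdot W)>0\qquad\text{for every }u\ne0 .
\end{equation}
The function $\chi=u\cdot A^{-1}\varphi$ is a nonzero element of $E$. If it were constant almost everywhere, $\Qq\chi$ would be a constant in $E$, hence zero. This is impossible, as $\Qq$ is invertible on $E$. Since $G>0$, the sum $\chi(X_0)+\chi(X_1)$ is therefore not constant given $X_\emptyset$. So the first increment of $u\cdot W_j$ has positive variance, and \eqref{eq:nondeg} follows.

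Insert \eqref{eq:spec} in \eqref{eq:Lambda}, sum the geometric series in $2A$, and bound the remainder by \eqref{eq:slow}. With $W_K'=(2A-\Id)^{-1}W_K$, we obtain
\begin{equation}\label{eq:fluct}
\Lambda(y)/N-\nu(y)=e(y)\cdot A^nW'_K+O_{L^2}(s^n),
\end{equation}
uniformly in $y\in\Dd$. The limit $W'$ of $W_K'$ also satisfies \eqref{eq:nondeg}.

By continuity, the averages of $e/\nu$ over subintervals of $\Dd$ span $F$. Choose a basis of $F$ among them. By the Jordan decomposition, each nonzero vector $v$ satisfies $|(A^T)^nv|\asymp n^k\varrho^n$ for some $k\ge0$ and $\varrho\in(s,1)$. Let $v$ be a basis vector for which this order is largest. Let $\Dd'$ be the corresponding interval and put $v_n=(A^T)^nv$. Then
\begin{equation}\label{eq:vn}
|(A^T)^nw|\lesssim|v_n|\,|w|\quad(w\in F),\qquad|v_n|\gtrsim\rho^n,\qquad|v_n|\to0 .
\end{equation}
The second bound holds because the first, combined with \eqref{eq:spec} and \eqref{eq:rho}, forces $\varrho\ge\rho$.

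\smallskip
\noindent\emph{Step 3. A quantity preserved by equivalence.}
We use the information density, as in the converse coding theorem of Verd\'u and Han \cite{VH}. Consider an experiment with observation $Y$ and densities $p_\theta$, $\theta\in\{\pm1\}^m$. Draw $\theta$ uniformly and put
$$
\bar p=2^{-m}\sum_\theta p_\theta,\qquad\imath=\log\frac{p_\theta(Y)}{\bar p(Y)} .
$$
A \emph{$t$-list} is a randomised rule that returns a set $S\subset\{\pm1\}^m$ with $|S|\le2^me^{-t}$. The set $\{\theta:p_\theta(Y)\ge e^t\bar p(Y)\}$ is a $t$-list. Every $t$-list satisfies, for $w>0$,
\begin{equation}\label{eq:list}
\PP(\theta\in S,\ \imath\le t-w)\le2^{-m}e^{t-w}\,2^me^{-t}=e^{-w}.
\end{equation}
A kernel carries lists from one experiment to another. So if two experiments are at distance less than $\ep$, with joint laws $\PP$ and $\PP'$, then
\begin{equation}\label{eq:compare}
\PP'(\imath>t-w)\ge\PP(\imath\ge t)-\ep-e^{-w}.
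\end{equation}

\smallskip
\noindent\emph{Step 4. The information density of the mixed experiment.}
For $\kappa>0$ and a standard normal $Z$, let $I(\kappa)$ and $\varsigma(\kappa)^2>0$ be the mean and variance of
$$
\jmath(\kappa,Z)=\log2-\log\big(1+e^{-2\kappa-2\sqrt\kappa Z}\big).
$$
The function $I$ is the mutual information of a binary Gaussian channel. It is smooth and positive, and tends to $0$ at $0$. So there are arbitrarily small $\kappa$ with $I'(\kappa)>0$.

Divide $\Dd'$ into $m=\lceil N^{1/(2\beta+1)}\rceil$ equal intervals. On the $k$-th one place a rescaled copy $g_k$ of a fixed smooth bump, in the direction $(1,0)$, normalised by $N\int\nu\,g_k^T\Ii g_k=\kappa$. Its height is of order $\sqrt\kappa\,m^{-\beta}$. Fix $\kappa$ with $I'(\kappa)>0$, so small that all the functions $\fo+\sum_k\theta_kg_k$ lie in $\Sigma_n(\fo)$. We restrict all experiments to these functions.

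In $\Mm_n$ put $\kappa_k=\int\Lambda\,g_k^T\Ii g_k$. For every $\theta$,
$$
\imath=\sum_{k=1}^m\jmath(\kappa_k,Z_k),
$$
where the $Z_k$ are independent standard normal variables, independent of $\Lambda$. In particular the law of $\imath$ does not depend on $\theta$. In $\Ww(N\nu)$ the same formula holds with $\kappa_k=\kappa$.

The number $\zeta_k=\kappa_k/\kappa-1$ is a weighted average of $\Lambda/(N\nu)-1$ over the $k$-th interval. By Lemma~\ref{lem:design}(a), $\max_k|\zeta_k|\to0$ in probability. By \eqref{eq:fluct}, \eqref{eq:vn} and the continuity of $e/\nu$,
$$
\frac1m\sum_k\zeta_k=v_n\cdot W'+o_\PP(|v_n|),\qquad\frac1m\sum_k\zeta_k^2=O_\PP(|v_n|^2).
$$
Expand $\sum_kI(\kappa_k)$ to first order, and apply Lyapunov's central limit theorem conditionally on $\XX^K$. With $u_n=v_n/|v_n|$ and $\tau_n=\sqrt m\,|v_n|$, this gives
\begin{equation}\label{eq:info}
\frac{\imath-mI(\kappa)}{\sqrt m}=\varsigma(\kappa)\,T_n+\tau_n\big(\kappa I'(\kappa)\,u_n\cdot W'+o_\PP(1)\big).
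\end{equation}
Here $T_n$ is asymptotically standard normal and asymptotically independent of $W'$. By \eqref{eq:vn}, $\tau_n\gtrsim(2^{1/(4\beta+2)}\rho)^n$. So $\tau_n$ is bounded away from zero, and it tends to infinity if $2\rho^{4\beta+2}>1$.

Suppose that the distance in (ii) or (iii) tends to zero along a subsequence. We may assume that $u_n\to u$ and $\tau_n\to\tau\in(0,\infty]$ along it. The variable $W_*=\kappa I'(\kappa)\,u\cdot W'$ has positive variance.

If $\tau<\infty$, we are in case (ii). The left side of \eqref{eq:info} converges in law to $\varsigma(\kappa)Z+\tau W_*$ in $\Mm_n$, with $Z$ independent of $W_*$. It converges to $\varsigma(\kappa)Z$ in $\Ww(N\nu)$. These laws have different variances. But \eqref{eq:compare}, used in both directions with $w=m^{1/4}$, shows that they are equal. This is a contradiction.

\smallskip
\noindent\emph{Step 5. Exclusion of all Gaussian shifts when $\tau=\infty$.}
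We first show that, in any Gaussian shift on $\{\pm1\}^m$, the variable $\imath$ fluctuates by $O(\sqrt m)$ for each fixed $\theta$. The use of the Gaussian Poincar\'e inequality for such a purpose appears in Polyanskiy and Verd\'u \cite{PV}.

By sufficiency the shift may be taken finite-dimensional. Fix $\theta$, put $z_{\theta'}=\Psi(\theta')-\Psi(\theta)$, and let $Z$ be the noise. Then
$$
\imath=m\log2-\log\sum_{\theta'}\exp\big(z_{\theta'}\cdot Z-|z_{\theta'}|^2/2\big).
$$
If $|z_{\theta'}|^2>32m$, then $\PP(z_{\theta'}\cdot Z>|z_{\theta'}|^2/4)\le e^{-m}$. Outside an event of probability $(2/e)^m$, all such terms together contribute at most $2^me^{-8m}\le1$ to the sum.

The remaining terms include $\theta'=\theta$, so their sum is at least $1$. Its logarithm is a $\sqrt{32m}$-Lipschitz function of $Z$, and so has variance at most $32m$. Hence there are numbers $\alpha_\theta$ such that
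\begin{equation}\label{eq:conc}
\max_\theta\PP_\theta(|\imath-\alpha_\theta|>w_n)\to0\qquad\text{whenever }w_n/\sqrt m\to\infty .
\end{equation}

Now choose $x$ with $\PP(W_*>x)>0$ and $\PP(W_*<x)>0$. Put
$$
t_n=mI(\kappa)+x\sqrt m\,\tau_n,\qquad w_n=\sqrt{m\tau_n}.
$$
By \eqref{eq:info}, $\Mm_n$ has a $t_n$-list that contains $\theta$ with probability at least some $c>0$, for \emph{every} $\theta$ and all large $n$. The approximating Gaussian shift then has a $t_n$-list with the same property, with $c/2$ in place of $c$.

If $\alpha_\theta<t_n-2w_n$, then \eqref{eq:conc} gives $\PP_\theta(\theta\in S,\ \imath\le t_n-w_n)\ge c/4$ for this list. By \eqref{eq:list}, the proportion of such $\theta$ tends to zero. Using \eqref{eq:conc} again, $\PP(\imath\ge t_n-3w_n)\to1$ in the Gaussian shift. By \eqref{eq:compare}, $\PP(\imath>t_n-4w_n)\to1$ in $\Mm_n$. Since $w_n=o(\sqrt m\,\tau_n)$, this contradicts \eqref{eq:info} and $\PP(W_*<x)>0$.

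This proves (iii), and also (ii) for $\beta>1/2$.

\smallskip
\noindent\emph{Step 6. The case $\beta\le1/2$.}
We adapt the argument of Brown and Zhang \cite{BZ}. Let $m=RN$, with $R$ a large fixed integer. Place $m$ disjoint bumps $g_k$ of width $1/m$ and height $cm^{-1/2}$ in $\Dd$. For small $c$, independent of $R$, all the functions $\fo+\sum_k\theta_kg_k$ lie in $\Sigma_n(\fo)$. Draw $\theta$ uniformly. The task is to guess at least half of its coordinates correctly.

In $\Ww(N\nu)$, the coordinates can be guessed independently, each with success probability at least $1/2+c\sqrt N/m$. By the central limit theorem, the task succeeds with probability at least $1/2+cR^{-1/2}-o(1)$.

In $\Ee_n$, each mother lies under at most one bump. So the likelihood factorises over $k$, and the $\theta_k$ are independent given the data. Let $\xi_k$ be the posterior log-odds of $\theta_k$, and put $U=\sum_k|\xi_k|$. Each mother contributes $O(m^{-1/2})$ in mean, so $\EE[U]\lesssim Nm^{-1/2}$.

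Given the data, the number of correct coordinates of any guess is a sum of independent Bernoulli variables with parameters $\pi_k$ satisfying $\sum_k|\pi_k-1/2|\le U/4$. If $U\le\sqrt m$, its variance is at least $m/8$, and the Berry--Esseen theorem bounds the success probability by $1/2+C(1+U)/\sqrt m$. This bound is trivial if $U>\sqrt m$. So the task succeeds with probability at most $1/2+C/R+o(1)$.

For large $R$ we have $cR^{-1/2}>C/R$, which completes the proof. \qed

\subsection{Proofs of Proposition~\ref{prop:transfer} and Theorem~\ref{thm:test}}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
(i) Fix $a\in(1/4,\beta/(2\beta+1))$ and $k$ with $2^{-k}\le\ep/2$. Work with the rounded process. Compute $\hat\nu=\max(c_0,2^{k-n}b_{n-k})$ and a pilot $\tilde f$ from $\XX^{n-k}$. By Lemma~\ref{lem:design}(c), $\hat\nu$ is uniformly consistent. Moreover, with probability tending to one, $b_j\ge(1-\ep/2)2^j\hat\nu$ for all $n-k<j\le n$.

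For each such $j$, transform $\Ss(b_j)$ into $\Ww(b_j)$ by Proposition~\ref{prop:one} with centre $\tilde f$, and split off $\Ww((1-\ep/2)2^j\hat\nu)$. No knowledge of $f$ outside $\Dd$ is used. As in Step 1 of the proof of Theorem~\ref{thm:mixed}, the outputs are independent white noises given $\XX^{n-k}$, up to an error $o(1)$. Their total intensity is at least $(1-\ep/2)(1-2^{-k})N\hat\nu\ge(1-\ep)N\hat\nu$. Merge them and discard the excess.

(ii) Simulate $\Lambda_\fo$. By Lemma~\ref{lem:design}(a), it is at most $(1+\ep)N\nu_\fo$ with probability tending to one. Split off $\Ww(\Lambda_\fo)$ and apply Theorem~\ref{thm:mixed}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $h_{x,t}(y)=(t-L_0|y-x|^\beta)_+$ and $m=\lceil N^{1/(2\beta+1)}\rceil$. We have
$$
\int h_{x,t}^2=\frac{4\beta^2\,t^{2+1/\beta}L_0^{-1/\beta}}{(\beta+1)(2\beta+1)}.
$$
Hence, for $w>0$ and $t=c\,d_nw^{-\beta/(2\beta+1)}$,
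\begin{equation}\label{eq:snr}
\frac{Nw}{\sigma^2}\int h_{x,t}^2=(1+o(1))\,c^{2+1/\beta}\,2\log m .
\end{equation}

\noindent\emph{Step 1. Case $c>1$.}
Choose $c'\in(1,c)$ and $\ep$ with $c'\sqrt{1-\ep}>1$. By Proposition~\ref{prop:transfer}(i), we may assume that we observe $\hat\nu$ and
$$
dZ=(f_0-f_1)\,dx+\sigma\big((1-\ep)N\hat\nu\big)^{-1/2}dB,
$$
where $B$ is a real Brownian motion independent of $\hat\nu$. For $x$ in a regular grid of $m$ points of $\Dd_0$, put $t_x=d_n\hat\nu(x)^{-\beta/(2\beta+1)}$. Let $T_x$ be $\int h_{x,t_x}dZ$ divided by its standard deviation given $\hat\nu$. Reject $H_0$ if $\max_x|T_x|>\sqrt{2\log m}$.

Under $H_0$ each $T_x$ is standard normal, so the level tends to zero by a union bound.

Under $H_1(c)$, we use $m^{-\beta}=o(d_n)$ and the consistency of $\hat\nu$. With probability tending to one, some grid point satisfies $|f_0(x)-f_1(x)|\ge c't_x$. For one choice of sign, $\pm(f_0-f_1)\ge c'h_{x,t_x}$ on the support of $h_{x,t_x}$. By \eqref{eq:snr}, the conditional mean of $\pm T_x$ is at least $(c'\sqrt{1-\ep}+o_\PP(1))\sqrt{2\log m}$. The power therefore tends to one, uniformly.

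\smallskip
\noindent\emph{Step 2. Case $c<1$.}
Take $\fo=0$. Choose $c'\in(c,1)$ and $\ep$ with $(1+\ep)(c')^{2+1/\beta}<1$. There are $m'=m^{1-o(1)}$ points $x\in\Dd_0$ for which the functions $h_{x,t}\,v_*$, with $t=c'd_n\nu_\fo(x)^{-\beta/(2\beta+1)}$, have disjoint supports.

Since $(1,-1)v_*=1$, these functions belong to $H_1(c)$ for large $n$, by Lemma~\ref{lem:erg}(c). They also belong to $\Sigma_n(\fo)$ if $1/4<a<\beta/(2\beta+1)$. By Proposition~\ref{prop:transfer}(ii), it suffices to show that they cannot be distinguished from $\fo$ in $\Ww((1+\ep)N\nu_\fo)$.

Since $v_*^T\Ii v_*=\sigma^{-2}$, \eqref{eq:snr} shows that they give orthogonal shifts with squared norms at most $2(1-\eta)\log m'$, for some $\eta\in(0,1)$. Under $\fo$ their likelihood ratios are independent with mean one. By the von Bahr--Esseen inequality, the average $\bar L$ of these ratios satisfies
$$
\EE|\bar L-1|^{1+\eta}\lesssim(m')^{-\eta+\eta(1+\eta)(1-\eta)}\to0 .
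$$
So the sum of the two errors of any test is at least $1-o(1)$.
\end{proof}

\section{\textsc{Appendix}}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:erg}}
By Assumption~\ref{ass}, the derivatives of $G$ up to order two are integrable against polynomials. So the marginals $G_\iota$ are bounded and Lipschitz, and $\int V|G_\iota'|<\infty$. They are also bounded below on compact sets.

For $k=1,2$, Minkowski's inequality gives $\Qq V^k(x)\le(\gamma|x|+C)^{kp}\le\frac12V^k(x)+C'$. Since $\EE[M_j(V^2)]=\mu(\Qq^jV^2)$, the moment bound follows.

On each sublevel set of $V$, the measures $\Qq(x,\cdot)$ dominate a fixed positive multiple of Lebesgue measure on $\Dd$. By Harris' theorem \cite[Theorems 1.2 and 1.3]{HM}, these drift and minorisation conditions imply the existence of a unique invariant law and the geometric bound in (a). The constants depend only on those in the two conditions.

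The densities $q^{(l)}(x,\cdot)$ and $\nu$ are mixtures of translates of $G_0$ and $G_1$, so they are bounded and Lipschitz. Since $\nu(V)\lesssim1$, a fixed compact set has $\nu$-mass at least $1/2$, and hence $\nu\ge c$ on $\Dd$. Applying (a) to $q(\cdot,y)$ completes (b).

For (c), the functions $f$ and $f'$ are bounded on $\Dd$ and agree elsewhere. Hence $\sup|(\Qq_f-\Qq_{f'})\varphi|\lesssim|f-f'|_\Dd\|\varphi\|_V$. Now write
\begin{multline*}
(q_f^{(l)}-q_{f'}^{(l)})(\cdot,y)=\Qq_f^{l-1}(q_f-q_{f'})(\cdot,y)\\
+\sum_{i=1}^{l-1}\Qq_f^{l-1-i}(\Qq_f-\Qq_{f'})\big(q_{f'}^{(i)}(\cdot,y)-\nu_{f'}(y)\big).
\end{multline*}
The first term is $O(|f-f'|_\Dd)$, and the $i$-th term of the sum is $O(\rho_0^i|f-f'|_\Dd)$. Letting $l\to\infty$ gives the bound for $\nu$. \qed

\subsection{Proof of Lemma~\ref{lem:pilot}}
By Lemma~\ref{lem:design}(c), with probability tending to one every bin contains at least $cN/r$ cells of generation $n-k$. Condition on that generation, and average the daughters' traits over the mothers in each bin. In the white noise, use instead the increment of $Y$ over each bin, multiplied by $r(c_0N\Ii)^{-1/2}$.

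In both cases we obtain a step function equal to $f+O(r^{-\beta'})$ plus noise. The values of the noise on the bins are independent and centred, and all their $L^q$ norms are $O(\sqrt{r/N})$.

Project this function in $L^2$ on the piecewise polynomials of degree $\lceil\beta\rceil$ over $m=\lceil N^{1/(2\beta+1)}\rceil$ equal intervals. The projection is bounded in sup norm, uniformly in $m$. The bias is thus $O(m^{-\beta}+r^{-\beta'})$, which is $O(N^{-\beta/(2\beta+1)})$ because $r\ge\sqrt N$ and $\beta>1/2$.

Each of the $O(m)$ local Legendre coefficients of the noise is a sum of $O(r/m)$ independent terms with weights $O(m/r)$. Its $L^q$ norm is therefore $O(\sqrt{m/N})$. The sup norm of the projected noise is $O_\PP(m^{1/q}\sqrt{m/N})$, which is $o_\PP(\delta)$ for large $q$.

Finally, take for $\tilde f$ a nearest point in a finite $\delta/4$-net of $\Theta_*$ for $|\cdot|_\Dd$. Such a net exists by the Arzel\`a--Ascoli theorem, and it also covers the restrictions to $\Dd$ of the elements of $\Theta$. \qed

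\end{document}
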